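\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{problem}{Problem}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Ad}{\operatorname{Ad}}

\title[Semiprojectivity for group actions]{Semiprojectivity for group actions on Kirchberg algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a dynamical version of Blackadar's conjecture. An amenable outer action of a countable group $G$ on a unital Kirchberg algebra is semiprojective for cocycle morphisms if and only if $G$ is finitely generated and the action is $KK^G$-semiprojective. The same holds for isometrically shift-absorbing actions of compact groups, with finite generation replaced by being a Lie group. We also show that the equivariant form of Blackadar's inductive limit problem has a negative answer.
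\end{abstract}

\maketitle

\section{Introduction}

Semiprojectivity is the property that allows approximate morphisms out of a $C^*$-algebra to be corrected to exact ones, whatever the target may be. Here we determine when the actions of discrete and compact groups covered by the dynamical Kirchberg--Phillips theorem have this property.

Without a group action the answer is known. Blackadar conjectured that finite generation of $K$-theory characterizes semiprojectivity among UCT-Kirchberg algebras (\cite{Bla04}). After partial results of Szyma\'nski (\cite{Szy02}) and Spielberg (\cite{Spi09}), this was proved by Enders (\cite{End15}), who identified semiprojectivity of a Kirchberg algebra with Dadarlat's $KK$-semiprojectivity (\cite{Dad09}).

Much less is known for actions. Phillips introduced equivariant semiprojectivity in \cite{Phi11}. He established it for compact groups acting on finite-dimensional algebras, or quasi-freely on $\cO_n$ and its Toeplitz extension, and for finite groups acting quasi-freely on $\cO_\infty$. He left open whether the last result extends to compact groups. The general theory was developed further in \cite{PST15}. For infinite discrete groups, lifting equivariant maps to equivariant maps is too much to ask: this fails even for the trivial action of $\Z$ on $\C\oplus\C$ (see \cite[Section 1]{Phi11}). The morphisms used in the classification of actions are instead the cocycle morphisms of \cite{Sza21}. With them, Gabe and Szab\'o classified amenable, isometrically shift-absorbing actions on Kirchberg algebras by $KK^G$ (\cite{GS24}). For discrete groups these are the amenable outer actions. We therefore define semiprojectivity by lifting cocycle morphisms, which for compact groups is equivalent to Phillips' definition.

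\begin{problem}
Which amenable, isometrically shift-absorbing actions on unital Kirchberg algebras are semiprojective?
\end{problem}

We follow the outline of \cite{End15}: lift the $KK^G$-class of the identity, realize the lifted class by a morphism, and correct that morphism along an asymptotic unitary equivalence. The difficulty is that the target of a lifting problem is arbitrary. It need not be simple or nuclear, and its action need not be outer or amenable, so the existence theorem of \cite{GS24} does not apply. Moreover, an exact cocycle has to be produced from finitely many approximate relations, although the group may not be finitely presented.

Section \ref{sec:existence} provides an existence theorem for such targets. For a discrete group we use the $C^*$-algebra of a graph on which the group acts freely. Its covariant representations are given by choosing one partial isometry for each orbit of edges, so the relations of the group never have to be solved. As a result, Kirchberg's existence theorem extends to arbitrary actions on properly infinite $C^*$-algebras (Corollary \ref{cor:existence}). One consequence is that cocycle actions of amenable groups on algebras containing $\cO_2$ unitally can always be untwisted (Corollary \ref{cor:untwist}).

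In Section \ref{sec:lifting} we show that liftability is invariant under asymptotic unitary equivalence, with no regularity assumption on the algebras or the actions. The corresponding step in \cite{End15} uses a Basic Homotopy Lemma to bound the length of unitary paths. It turns out that no such bound is needed.

These results are combined in Section \ref{sec:main} to give our main result, Theorem \ref{thm:main}. \emph{If $G$ is discrete or compact, an action as in the Problem is semiprojective if and only if it is $KK^G$-semiprojective and $G$ is finitely generated or a Lie group, respectively.} For the trivial group this is the unital case of Enders' theorem. For an outer action of a poly-$\Z$ group on a UCT-Kirchberg algebra $A$, the condition says that $K_*(A)$ is a finitely generated $\Z G$-module. The theorem also answers Phillips' question about $\cO_\infty$.

Section \ref{sec:limits} concerns Blackadar's question whether every separable $C^*$-algebra is an inductive limit of semiprojective ones (\cite{Bla85}). We show that its equivariant form fails, both for $\T^2$ acting on itself and for an action of $\T^3$ on $\cO_2$. We do not settle the original, non-equivariant question. Our main theorem also leaves open the case of groups, such as $\mathbb{R}$, that are neither discrete nor compact.

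\section{An existence theorem}\label{sec:existence}

Throughout, $G$ is a second countable group that is discrete or compact. A $G$-algebra is a separable $C^*$-algebra with a continuous action of $G$, often written $b\mapsto g(b)$. The letter $A$ always denotes a unital $G$-algebra, with action $\alpha$.

Let $H_G=L^2(G)\otimes\ell^2$ carry the infinite multiple of the left regular representation. We view $\cO_\infty$ as the universal unital $C^*$-algebra generated by a linear map $s\colon H_G\to\cO_\infty$ with $s(\xi)^*s(\eta)=\langle\xi,\eta\rangle1$, and denote the resulting quasi-free action by $\gamma$. For any quasi-free action, the inclusion $\C\to\cO_\infty$ is a $KK^G$-equivalence (\cite{Pim97}).

By \cite{OS21}, $\alpha$ is amenable if and only if for all compact sets $F\subset A$, $K\subset G$ and all $\epsilon>0$ there is $\zeta\in C_c(G,A)$ with
\begin{equation}\label{eq:amenable}
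\int\zeta(h)^*\zeta(h)\,dh=1,\qquad\|a\zeta-\zeta a\|_2<\epsilon,\qquad\|\alpha_g(\zeta(g^{-1}\,\cdot\,))-\zeta\|_2<\epsilon
\end{equation}
for $a\in F$ and $g\in K$. Here $\|\zeta\|_2=\|\int\zeta^*\zeta\|^{1/2}$. The action is isometrically shift-absorbing if there is an equivariant linear map $r\colon L^2(G)\to A_\infty\cap A'$ with $r(\xi)^*r(\eta)=\langle\xi,\eta\rangle1$; see \cite{GS24} for the non-unital case. For a discrete group acting on a Kirchberg algebra this is equivalent to outerness (\cite{GS24}). For a compact group it is equivalent to the action being faithful and minimal with purely infinite simple fixed point algebra, and it holds for $\gamma$ (\cite[Theorem 1.2 and Section 7]{Izu24}).

\begin{definition}
A cocycle morphism from $A$ to a $G$-algebra $B$ consists of a $^*$-homomorphism $\varphi\colon A\to B$ and a continuous map $u\colon G\to B$ such that
\begin{gather*}
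u_gu_g^*=\varphi(1),\qquad u_g^*u_g=g(\varphi(1)),\\
u_{gh}=u_g\,g(u_h),\qquad\varphi(\alpha_g(a))=u_g\,g(\varphi(a))\,u_g^*.
\end{gather*}
\end{definition}

For unital $\varphi$ this is the notion from \cite{Sza21}. In general we retain only the part of the cocycle supported on $\varphi(1)$. We need two results from classification theory.

\begin{theorem}[{\cite[Theorems D, E and 5.8]{GS24}}]\label{thm:GS}
Let $A$ be nuclear and $\alpha$ amenable. Let $B$ be a Kirchberg algebra with an amenable, isometrically shift-absorbing action.
\begin{enumerate}[(i)]
\item There is an injective cocycle morphism $A\to B\otimes\K$, where $G$ acts trivially on $\K$.
\item Suppose that $B$ is unital and that $(\varphi,u),(\psi,v)\colon A\to B$ are unital injective cocycle morphisms with the same $KK^G$-class. Then there is a continuous path of unitaries $(w_t)_{t\geq0}$ in $B$ such that $w_t\varphi(a)w_t^*\to\psi(a)$ for all $a$, and $w_tu_g\,g(w_t)^*\to v_g$ uniformly on compact subsets of $G$.
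\end{enumerate}
\end{theorem}

It is convenient to work with modules. A \emph{representation of $A$ over $B$} is a countably generated $G$-equivariant Hilbert $B$-module $X$ with a unital equivariant $^*$-homomorphism $A\to\cL(X)$. It is \emph{finite} if the identity operator is compact, and then it defines a class $[X]\in KK^G(A,B)$. A cocycle morphism $(\varphi,u)\colon A\to M_k(B)$ gives a finite representation on $\varphi(1)B^k$, with $G$ acting by $\xi\mapsto u_g\,g(\xi)$. Every finite representation has this form. Representations can be pushed forward along equivariant $^*$-homomorphisms. For a separable $G$-Hilbert space $H\neq0$, Morita equivalence identifies representations over $\K(H)\otimes B$ with those over $B$, naturally in $B$. Both operations preserve finiteness.

For an adjointable operator $T$ between representations, write $g(T)=gTg^{-1}$. Given compact sets $F\subset A$ and $K\subset G$, put
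\[
|T|_{F,K}=\sup\bigl\{\|aT-Ta\|,\ \|g(T)-T\|\ :\ a\in F,\ g\in K\bigr\}.
\]
We call $T$ an \emph{essential intertwiner} if all the operators $aT-Ta$ and $g(T)-T$ are compact and $g\mapsto g(T)$ is norm continuous. Sums, products and adjoints of essential intertwiners are essential intertwiners. Since $A$ is unital, each element of $KK^G(A,B)$ is given by a cycle $(X_0,X_1,T)$, where $T\colon X_0\to X_1$ is a contractive essential intertwiner that is unitary modulo compact operators.

We will also use Fell absorption in the following form. If $R\colon X\to X'$ is any adjointable isometry between equivariant Hilbert modules, then
\begin{equation}\label{eq:fell}
\widetilde R\colon L^2(G)\otimes X\to L^2(G)\otimes X',\qquad(\widetilde R\eta)(h)=h(R)\eta(h),
\end{equation}
is an adjointable isometry that is equivariant for the diagonal actions.

\begin{definition}
A finite representation $P$ of $A$ over $B$ is ample if $P$ is a full Hilbert $B$-module, every nonzero element of $A$ acts as a full element of $\K(P)$, and the representation extends to $(A\otimes\cO_\infty,\alpha\otimes\gamma)$.
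\end{definition}

In the first case of the next proposition, nothing is assumed about the action on $B$.

\begin{proposition}\label{prop:ample}
Let $A$ be nuclear and $\alpha$ amenable. Let $B$ be a $G$-algebra with a nonzero full projection $q$. Assume that either
\begin{enumerate}[(i)]
\item $G$ is discrete and $q$ is properly infinite, or
\item $G$ is compact, $q$ is invariant and there is a unital equivariant $^*$-homomorphism $(\cO_\infty,\gamma)\to qBq$.
\end{enumerate}
Then $A$ has an ample representation over $B$.
\end{proposition}

\begin{proof}
Assume (i). Let $\cT$ be the universal $C^*$-algebra generated by mutually orthogonal projections $p_g$ and partial isometries $v_{g,h,i}$ with mutually orthogonal ranges, for $g,h\in G$ and $i\in\N$, subject to
\[
v_{g,h,i}^*v_{g,h,i}=p_h,\qquad v_{g,h,i}v_{g,h,i}^*\leq p_g.
\]
This is the algebra of the graph with vertex set $G$ and infinitely many edges from any vertex to any vertex. It is therefore a Kirchberg algebra, and the classes $[p_g]$ form a basis of $K_0(\cT)$ (\cite{DT02,DT05}). Let $G$ act by left translation of both group indices. Each $g\neq e$ acts nontrivially on $K_0$, so the action is outer.

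Next we compute the full crossed product, as in \cite{KP99}. Let $\lambda_g$ denote its canonical unitary multipliers. The elements $\lambda_gp_e\lambda_h^*$ are matrix units whose diagonal sums strictly to $1$. The corner at $p_e$ is generated by the isometries $v_{e,h,i}\lambda_h$, which have orthogonal ranges. Thus $\cT\rtimes G\cong\K(\ell^2G)\otimes\cO_\infty$ is nuclear, and the action is amenable by \cite[Th\'eor\`eme 4.5]{AD87}.

Since $q$ is full and properly infinite, there are partial isometries $t_{h,i}\in B$, for $h\in G$ and $i\in\N$, with $t_{h,i}^*t_{h,i}=h(q)$ and with mutually orthogonal ranges under $q$. The formulas
\[
\iota(p_g)=e_{g,g}\otimes g(q),\qquad\iota(v_{g,h,i})=e_{g,h}\otimes g(t_{g^{-1}h,i})
\]
define an equivariant $^*$-homomorphism $\iota\colon\cT\to\K(\ell^2G)\otimes B$ with full image.

The action $\alpha\otimes\gamma$ is amenable. By Theorem \ref{thm:GS}(i), there is a faithful finite representation $P_0$ of $A\otimes\cO_\infty$ over $\cT$. Let $P$ be the representation over $B$ corresponding to $\iota_*P_0$. It is a full module because $\cT$ is simple and $\iota$ has full image. The map $A\to\K(P)$ factors unitally and injectively through the simple algebra $\K(P_0)$. Hence $P$ is ample.

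In case (ii), apply the last paragraph with $(\cO_\infty,\gamma)$ in place of $\cT$ and the given map into $B$ in place of $\iota$.
\end{proof}

The following absorption lemma uses Arveson's argument from \cite{Arv77}. It is closely related to the results in \cite[Section 3]{GS24}, where the dynamical assumptions are made on the target.

\begin{lemma}\label{lem:absorption}
Let $A$ be nuclear, $\alpha$ amenable and $P$ an ample representation over $B$. Put $Y=H_G\otimes P$. For every representation $X$ over $B$ there is a unitary essential intertwiner $X\oplus Y\to Y$.
\end{lemma}

\begin{proof}
Fix $F$, $K$ and $\epsilon$, and choose $\zeta$ as in \eqref{eq:amenable}. The formula $(Z\xi)(h)=\zeta(h)\xi$ defines an adjointable isometry $Z\colon X\to L^2(G)\otimes X$ with $|Z|_{F,K}\leq\epsilon$.

By \cite[Theorem 2.22]{DE02}, the infinite repeat of a unital full embedding of a separable nuclear $C^*$-algebra absorbs every unital representation on the standard Hilbert module, up to approximate unitary equivalence. Apply this to $A\to\K(P)$, using the Morita equivalence $P$ and Kasparov's stabilization theorem. We obtain an adjointable isometry $R\colon X\to\ell^2\otimes P$ such that
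\[
\|[\alpha_h^{-1}(a),R]\|<\epsilon\quad\text{for all}\ a\in F\ \text{and}\ h\in\operatorname{supp}\zeta.
\]
The isometry $\widetilde R$ from \eqref{eq:fell} is equivariant, and $[a,\widetilde R]$ is multiplication by the function $h\mapsto h([\alpha_h^{-1}(a),R])$. So $\widetilde RZ\colon X\to Y$ is an isometry with $|\widetilde RZ|_{F,K}\leq2\epsilon$.

Now choose increasing finite sets $F_n$ with dense union in $A$, and increasing compact sets $K_n$ whose interiors cover $G$. By the above, there are isometries $W_n\colon X\to Y$ with $|W_n|_{F_n,K_n}<2^{-n}$. The algebra $\K(X)$ has an approximate unit that is quasicentral for $A$ and asymptotically invariant, uniformly on compact sets (\cite[Lemma 1.4]{Kas88}). Taking square roots of successive differences along a subsequence gives positive $e_n\in\K(X)$ with $\sum e_n^2=1$ strictly and $|e_n|_{F_n,K_n}<2^{-n}$. Then
\[
(W_ne_n)_n\colon X\to Y^{\oplus\infty}\cong Y
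\]
is an adjointable isometry. Its components are compact and satisfy $|W_ne_n|_{F_n,K_n}<2^{1-n}$, so it is an essential intertwiner.

Apply this to $X^{\oplus\infty}$ to get an isometric essential intertwiner $W\colon X^{\oplus\infty}\to Y$. If $S\colon X\oplus X^{\oplus\infty}\to X^{\oplus\infty}$ is the obvious isomorphism, then
\[
(\xi,\eta)\mapsto WS(\xi,W^*\eta)+(1-WW^*)\eta
\]
is the required unitary.
\end{proof}

For the trivial group, the next theorem is due to Kirchberg; see \cite[Theorem 8.3.3]{Ror02} and \cite{Gab24}. Our proof uses the fact that the infinite module $Y$ embeds in the finite module $P$, although not as a direct summand.

\begin{theorem}\label{thm:existence}
Let $A$ be nuclear, $\alpha$ amenable and $P$ an ample representation over $B$. Then every $x\in KK^G(A,B)$ is the class of a finite representation having $P$ as a direct summand.
\end{theorem}

\begin{proof}
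Represent $x-2[P]$ by a cycle $(X_0,X_1,T)$. After adding the degenerate cycle $(Y,Y,1)$, we may assume by Lemma \ref{lem:absorption} that $X_1=Y=H_G\otimes P$. Choose an adjointable isometry $R\colon X_0\to Y$ and put
\[
V=\begin{pmatrix}T\\ R(1-T^*T)^{1/2}\end{pmatrix}\colon X_0\to Y^2.
\]
The second entry is compact. Hence $V$ is an isometric essential intertwiner, and $VV^*-(1\oplus0)$ is compact. Consider the $G$-algebra
\[
Q=\{(a,z)\in A\oplus\cL(Y^2)\ :\ z-(a\oplus0)\in\K(Y^2)\}.
\]
Since $V^*V=1$, the formulas
\[
\psi(a)=(a,VaV^*),\qquad u_g=(1,Vg(V)^*)
\]
define a cocycle morphism $A\to Q$.

The map $Y\to P$, $\xi\otimes\eta\mapsto s(\xi)\eta$, preserves inner products and commutes with $A$ and $G$. We use it to regard $Y$ as a closed submodule of $P$. Then
\[
Z=\{f\in C([0,1],P)\ :\ f(0)\in Y\}
\]
is a representation of $A$ over $C([0,1],B)$, with fibre $Y$ at $0$ and fibre $P$ at $1$. Viewing the vectors of $Y^2$ as constant functions, we extend rank-one operators on $Y^2$ to rank-one operators on $Z^2$. This gives a $^*$-homomorphism $\K(Y^2)\to\K(Z^2)$, $k\mapsto\hat k$, which respects the action of $G$ and multiplication by $a\oplus0$ on either side. Consequently
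\[
Q\to\cL(Z^2),\qquad(a,(a\oplus0)+k)\mapsto(a\oplus0)+\hat k,
\]
is an equivariant $^*$-homomorphism.

Through this map, $(\psi,u)$ makes $Z'=\psi(1)Z^2$ a representation of $A$. Modulo compact operators, $\psi(a)$ acts as $a\oplus0$ and $u_g$ acts as $1\oplus0$. So the first coordinate projection $Z'\to Z$ is an essential intertwiner that is unitary modulo compacts. In other words, it is a homotopy of cycles.

At $0$, the isometry $V$ identifies this cycle with $(X_0,Y,T)$. At $1$, both $P$ and the fibre $X'$ of $Z'$ are finite, so the class is $[X']-[P]$. Hence $x=[X'\oplus P]$.
\end{proof}

\begin{corollary}\label{cor:existence}
Let $G$ be discrete, $A$ nuclear and $\alpha$ amenable. Let $B$ be any unital, properly infinite $G$-algebra. An element $x\in KK^G(A,B)$ is the class of a unital cocycle morphism if and only if it maps $[1_A]$ to $[1_B]$ in $K_0(B)$.
\end{corollary}

\begin{proof}
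The condition is clearly necessary. Conversely, Proposition \ref{prop:ample} and Theorem \ref{thm:existence} realize $x$ on a module $pB^k$ with an ample summand. So $p$ dominates a full, properly infinite projection and is itself full and properly infinite. Since $[p]=[1_B]$, we have $pB^k\cong B$ by \cite{Cun81}.
\end{proof}

The case $A=\C$ gives a $C^*$-analogue of Popa's vanishing theorem for cocycle actions of amenable groups on arbitrary $\mathrm{II}_1$ factors (\cite{Pop21}).

\begin{corollary}\label{cor:untwist}
Let $(\beta,w)$ be a cocycle action of a countable amenable group $G$ on a separable $C^*$-algebra $B$ containing $\cO_2$ unitally. Then there are unitaries $v_g\in B$ with $v_g\beta_g(v_h)w_{g,h}=v_{gh}$ for all $g,h\in G$.
\end{corollary}

\begin{proof}
By \cite[Theorem 3.4]{PR89} there are unitary multipliers $V_g$ of $\K\otimes B$ with $V_g(\id\otimes\beta_g)(V_h)(1\otimes w_{g,h})=V_{gh}$. Thus $\Ad(V_g)\circ(\id\otimes\beta_g)$ is an action. Apply Proposition \ref{prop:ample} and Theorem \ref{thm:existence} to this action, with $A=\C$ and $x=0$. Since $[1_B]=0$, the preceding proof gives a cocycle morphism $(\varphi,u)$ with $\varphi(1)=e_{1,1}\otimes1$. Define $v_g$ by $u_gV_g=e_{1,1}\otimes v_g$.
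\end{proof}

\section{Lifting asymptotic equivalences of cocycle morphisms}\label{sec:lifting}

We now lift approximately central, approximately invariant unitaries. The idea is to substitute a quasicentral approximate unit for the parameter of a path. This device goes back to Voiculescu (\cite{Voi91}) and is used for homotopy lifting in \cite{CS24}. In contrast to \cite[Lemma 3.1]{End15}, the length of the path plays no role.

\begin{lemma}\label{lem:lifting}
Let $\pi\colon C\to C/I$ be an equivariant quotient map of unital $G$-algebras, and let $F\subset C$ and $K\subset G$ be compact. For $z\in C$ put
\[
|z|=\sup\bigl\{\|[a,z]\|,\ \|g(z)-z\|\ :\ a\in F,\ g\in K\bigr\},
\]
and define $|\cdot|$ on $C/I$ in the same way, using $\pi(F)$. Let $(y_t)_{t\in[0,1]}$ be a continuous path of unitaries in $C/I$ with $y_0=1$ and $|y_t|<\epsilon$ for all $t$. Then $y_1$ has a unitary lift $z$ with $|z|<\epsilon$.
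\end{lemma}

\begin{proof}
Let $(e_k)$ be an approximate unit of $I$ that is quasicentral for $C$ and asymptotically invariant, uniformly on $K$. For $f=\sum f_i\otimes c_i$ in the algebraic tensor product $C[0,1]\odot C$, put
\[
\chi_k(f)=\sum_if_i(1-e_k)c_i.
\]
These maps induce a unital $^*$-homomorphism $C([0,1],C)\to\ell^\infty(C)/c_0(C)$ that vanishes on $C_0((0,1],I)$. Therefore
\begin{equation}\label{eq:chi}
\limsup_k\|\chi_k(f)\|\leq\max\Bigl\{\|f(0)\|,\ \max_t\|\pi(f(t))\|\Bigr\}.
\end{equation}

Lift $(y_t)$ to a unitary path in $C$ starting at $1$. Given a small $\eta>0$, let $f$ be a piecewise linear interpolation of this path that stays within $\eta$ of it. Then $f(0)=1$, and by convexity $|\pi(f(t))|\leq\epsilon_0:=\max_s|y_s|<\epsilon$. Put $x_k=\chi_k(f)$, so that $\pi(x_k)=y_1$.

Both $[a,x_k]-\chi_k([a,f])$ and $g(x_k)-\chi_k(g(f))$ tend to zero, uniformly for $a\in F$ and $g\in K$. The maps $a\mapsto\chi_k([a,f])$ and $g\mapsto\chi_k(g(f)-f)$ are equicontinuous as $k$ varies. So \eqref{eq:chi} gives $\limsup_k|x_k|\leq\epsilon_0$.

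For large $k$, both $x_k^*x_k$ and $x_kx_k^*$ lie within $3\eta$ of $1$. The unitary $z=x_k(x_k^*x_k)^{-1/2}$ then lifts $y_1$ and lies within $3\eta$ of $x_k$. Since $|\cdot|$ is a continuous seminorm, we get $|z|<\epsilon$ by choosing first $\eta$ small and then $k$ large.
\end{proof}

\begin{definition}
Two finite representations $X$ and $X'$ are asymptotically unitarily equivalent if there is a continuous path of unitaries $w_t\colon X\to X'$, $t\geq0$, with $|w_t|_{F,K}\to0$ for all compact sets $F\subset A$ and $K\subset G$.
\end{definition}

For unital cocycle morphisms this is the conclusion of Theorem \ref{thm:GS}(ii).

\begin{theorem}\label{thm:lifting}
Let $\pi\colon D\to B$ be an equivariant surjection of $G$-algebras, and let $X$ be a finite representation of $A$ over $D$. If a finite representation $M$ over $B$ is asymptotically unitarily equivalent to $\pi_*X$, then $M\cong\pi_*X'$ for some finite representation $X'$ over $D$.
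\end{theorem}

\begin{proof}
Put $C=\K(X)$. Then $\K(\pi_*X)$ is an equivariant quotient $C/I$. Use $w_0$ to identify the Hilbert modules $M$ and $\pi_*X$. The representation $M$ is now described by a unital cocycle morphism $(\varphi,u)\colon A\to C/I$, and $(w_t)$ is a unitary path in $C/I$ with $w_0=1$ such that
\[
w_taw_t^*\to\varphi(a),\qquad w_t\,g(w_t)^*\to u_g.
\]
It suffices to lift $(\varphi,u)$ to a unital cocycle morphism into $C$. Note that any two unitaries $v,w$ satisfy
\begin{equation}\label{eq:cauchy}
\begin{aligned}
\|[a,v^*w]\|&=\|vav^*-waw^*\|,\\
\|g(v^*w)-v^*w\|&=\|v\,g(v)^*-w\,g(w)^*\|.
\end{aligned}
\end{equation}

Take $F_n$ and $K_n$ as in the proof of Lemma \ref{lem:absorption}. By \eqref{eq:cauchy}, there is an increasing sequence $t_n\to\infty$ with $|w_{t_n}^*w_t|_{F_n,K_n}<2^{-n}$ for all $t\geq t_n$. Lemma \ref{lem:lifting} gives unitary lifts $z_n$ of $w_{t_n}^*w_{t_{n+1}}$ with $|z_n|_{F_n,K_n}<2^{-n}$.

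Let $v_1$ be a unitary lift of $w_{t_1}$ and put $v_{n+1}=v_nz_n$, so that $v_n$ lifts $w_{t_n}$. By \eqref{eq:cauchy} again, $v_nav_n^*$ converges for every $a$, and $v_n\,g(v_n)^*$ converges uniformly on compact sets. The limits form the required cocycle morphism.
\end{proof}

\section{Semiprojectivity for actions on Kirchberg algebras}\label{sec:main}

By a \emph{quotient system} we mean a $G$-algebra $D$ with an increasing sequence of invariant ideals $J_n$. We write $J_\infty=\overline{\bigcup_nJ_n}$ and $D_n=D/J_n$ for $n\leq\infty$, and denote each of the maps $D_n\to D_\infty$ by $\pi$.

\begin{definition}
The action $\alpha$ is semiprojective if, for every quotient system, each cocycle morphism $A\to D_\infty$ lifts to a cocycle morphism $A\to D_n$ for some $n$. It is $KK^G$-semiprojective if, for every quotient system, the map $\varinjlim KK^G(A,D_n)\to KK^G(A,D_\infty)$ is surjective.
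\end{definition}

Equivariant semiprojectivity in the sense of \cite{Phi11} asks instead that unital equivariant $^*$-homomorphisms lift, for unital quotient systems. As usual, it suffices to test this on separable algebras. We will freely use that projections, and finitely many Murray--von Neumann relations between them, lift from $D_\infty$ to some $D_n$.

\begin{lemma}\label{lem:modules}
The action $\alpha$ is semiprojective if and only if, for every quotient system, each finite representation over $D_\infty$ is isomorphic to $\pi_*X$ for a finite representation $X$ over some $D_n$. For compact $G$, this is also equivalent to equivariant semiprojectivity.
\end{lemma}

\begin{proof}
Finite representations come from cocycle morphisms into matrix algebras, so they lift if $\alpha$ is semiprojective. Conversely, suppose that the representation defined by $(\varphi,u)\colon A\to D_\infty$ is isomorphic to $\pi_*X$, where $X=pD_n^k$. The isomorphism is a row $v$ over $D_\infty$ with $v^*v=\pi(p)$. After increasing $n$, it lifts to a row with initial projection $p$. Transporting $X$ along this row gives a lift of $(\varphi,u)$.

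Let $G$ be compact, and suppose that $\alpha$ is semiprojective. A unital equivariant map lifts to a cocycle morphism $(\psi,u)$. After increasing $n$, the map $\psi$ is unital and $\|u_g-1\|<1/2$ for all $g$. Then $x=\int u_g\,dg$ is invertible, lifts $1$ and satisfies $u_g\,g(x)=x$. If $w$ is its unitary part, then $\Ad(w^*)\circ\psi$ is an equivariant lift.

Finally, suppose that $\alpha$ is equivariantly semiprojective, and let $M\subset D_\infty^k$ be a finite representation. Put $H=L^2(G)\otimes\C^k$. Restricting \eqref{eq:fell} to constant functions identifies $M$ with $q(H\otimes D_\infty)$ for an invariant projection $q\in\K(H)\otimes D_\infty$. Lift $q$ to an invariant projection at a finite stage, and apply equivariant semiprojectivity to the resulting system of corners.
\end{proof}

\begin{theorem}\label{thm:main}
Let $G$ be discrete or compact, and let $\alpha$ be an amenable, isometrically shift-absorbing action of $G$ on a unital Kirchberg algebra $A$. The following are equivalent.
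\begin{enumerate}[(i)]
\item $\alpha$ is semiprojective.
\item $\alpha$ is $KK^G$-semiprojective, and $G$ is finitely generated (if discrete) or a Lie group (if compact).
\end{enumerate}
\end{theorem}

\begin{proof}
(ii)$\Rightarrow$(i). Let a quotient system and a finite representation $X\subset D_\infty^k$ be given. By Lemma \ref{lem:modules}, we have to lift $X$. Finite groups are treated as discrete.

\emph{Step 1: reduction to a fixed quotient.} Put $A_G=\K(L^2G)\otimes A$. Let $M=\overline{L^2(G)}\otimes A$ be the finite representation over $A_G$ that corresponds to $\id_A$ under Morita equivalence. Let $R\colon X\to D_\infty^k$ be the inclusion, and put $H=L^2(G)\otimes\C^k$. By \eqref{eq:fell},
\[
\Phi\colon A_G\to\K(H)\otimes D_\infty,\qquad\Phi(c\otimes a)=\widetilde R(c\otimes a)\widetilde R^*,
\]
is an equivariant $^*$-homomorphism. Under Morita equivalence, $\Phi_*M$ corresponds to $M\otimes_{A_G}(L^2(G)\otimes X)\cong X$.

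Form the pullback
\[
E=\{(c,d)\in A_G\oplus(\K(H)\otimes D)\ :\ \Phi(c)=\pi(d)\},
\]
with the ideals $0\oplus(\K(H)\otimes J_n)$. This is a quotient system with $E_\infty=A_G$. A lift of $M$ to $E_n$ pushes forward along the second coordinate to a lift of $\Phi_*M$, and hence gives a lift of $X$. So we may assume that $D_\infty=A_G$ and $X=M$.

\emph{Step 2: ample representations.} We are free to replace $D$ by some $D_n$. We may also replace it by an invariant ideal that maps onto $A_G$, since a lift over such an ideal can be pushed forward along the inclusion.

Suppose that $G$ is discrete and generated by a finite set $S$. The projection $e_{e,e}\otimes1\in A_G$ is properly infinite and equivalent to its translates. So we may assume that it lifts to a properly infinite projection $q\in D$ with $g(q)\sim q$ for all $g\in S$. The ideal generated by $q$ is then invariant. It maps onto the simple algebra $A_G$, and we replace $D$ by it. Now condition (i) of Proposition \ref{prop:ample} holds.

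Suppose instead that $G$ is an infinite compact Lie group. Let $e_0$ be the projection onto the constant functions. We may assume that $e_0\otimes1$ lifts to an invariant projection $q\in D$, and that $q$ is full. Then $qDq$ maps onto $A$. Put $V=V_0\oplus\overline{V_0}\oplus\C^2$, where $V_0$ is a faithful finite-dimensional representation of $G$ and $\C^2$ carries the trivial one.

Call an equivariant linear map $t$ from $V$ to a unital $G$-algebra isometric if $t(\xi)^*t(\eta)=\langle\xi,\eta\rangle1$. If an equivariant $t$ satisfies these relations approximately, and $T$ is the row of its values on an orthonormal basis, then $T(T^*T)^{-1/2}$ defines an isometric equivariant map.

Since $V$ embeds in $L^2(G)\otimes L^2(G)$, shift-absorption gives an isometric equivariant map $V\to A_\infty$. Choose a representing sequence of linear maps and average each of them over $G$. By dominated convergence, the averages represent the same map. Correcting one of them as above gives an isometric equivariant map $V\to A$. Lifting, averaging and correcting once more, we may assume that there is such a map $t\colon V\to qDq$.

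Let $r_1,r_2$ be the two invariant isometries given by the basis of $\C^2$. Choose a sequence $j(m)$ in which each positive integer occurs infinitely often. The maps
\[
V^{\otimes j(m)}\to qDq,\qquad\xi_1\otimes\dots\otimes\xi_{j(m)}\mapsto r_2^mr_1\,t(\xi_1)\cdots t(\xi_{j(m)}),
\]
combine to an isometric equivariant map on $\bigoplus_mV^{\otimes j(m)}$. This sum contains every irreducible representation infinitely often, so it contains $H_G$. Now condition (ii) of Proposition \ref{prop:ample} holds.

In both cases the condition passes to quotients, so $A$ has an ample representation over each $D_n$.

\emph{Step 3: the lift.} By $KK^G$-semiprojectivity and Theorem \ref{thm:existence}, there is a finite representation $X'$ over some $D_n$ that has an ample summand and satisfies $[\pi_*X']=[M]$. Under Morita equivalence, $\pi_*X'$ becomes a nonzero finite representation over $A$ with class $[\id_A]$. Its underlying module has class $[1_A]$ in $K_0(A)$, and is isomorphic to $A$ because $A$ is purely infinite and simple. So $\pi_*X'$ is given by a unital cocycle morphism $A\to A$ with the class of the identity.

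By Theorem \ref{thm:GS}(ii), $\pi_*X'$ is asymptotically unitarily equivalent to $M$. By Theorem \ref{thm:lifting}, $M$ lifts to $D_n$.

\medskip
(i)$\Rightarrow$(ii). For a $G$-algebra $B$, put $B^\sharp=B^+\otimes(\cO_\infty,\gamma)$, where $B^+$ is obtained by adjoining a new unit. Then $KK^G(A,B)$ is naturally a direct summand of $KK^G(A,B^\sharp)$. The algebras $D_n^\sharp$ associated with a quotient system again form a quotient system. By Proposition \ref{prop:ample} and Theorem \ref{thm:existence}, every class in $KK^G(A,D_\infty^\sharp)$ comes from a finite representation, and therefore lifts. So $\alpha$ is $KK^G$-semiprojective.

Suppose that $G$ is discrete and not finitely generated. Write it as an increasing union of finitely generated subgroups $G_k$. These have infinite index. Put
\[
C=\bigoplus_kc_0(G/G_k)+\C p\ \subset\ \prod_kc_0(G/G_k),
\]
where the $k$-th entry of $p$ is the characteristic function of the trivial coset. Each $g(p)-p$ has only finitely many nonzero entries, so $C$ is a $G$-algebra. Take $D=C\otimes A$ and $J_n=\bigoplus_{k\leq n}c_0(G/G_k)\otimes A$. Then $D_\infty=A$.

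If $(\varphi,u)$ lifts the identity, then for large $k$ the $k$-th entry of $\varphi(1)$ is a nonzero projection in $c_0(G/G_k,A)$ that is equivalent to all its translates. Its support is a nonempty, finite, invariant subset of $G/G_k$, which is impossible.

Finally, suppose that $G$ is compact. Choose decreasing closed normal subgroups $N_k$ with trivial intersection such that each $G/N_k$ is a Lie group. Let $D$ be the algebra of convergent sequences $(a_k)$ with $a_k\in A^{N_k}$, and let $J_n$ consist of the sequences supported in the first $n$ entries. Again $D_\infty=A$. By Lemma \ref{lem:modules}, there is a unital equivariant $^*$-homomorphism $A\to A^{N_k}$ for some $k$. It is injective, so $N_k$ acts trivially on $A$. Shift-absorbing actions are faithful, so $N_k$ is trivial and $G$ is a Lie group.
\end{proof}

For poly-$\Z$ groups, the theorem takes the same form as Blackadar's conjecture.

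\begin{corollary}\label{cor:polyZ}
An outer action of a poly-$\Z$ group $G$ on a unital UCT-Kirchberg algebra $A$ is semiprojective if and only if $K_*(A)$ is finitely generated as a $\Z G$-module.
\end{corollary}

\begin{proof}
We work in the triangulated category $KK^G$. Since $G$ is amenable and torsion-free, a morphism is invertible as soon as it is invertible in $KK$ (\cite{HK01}, \cite[Theorem 8.5]{MN06}). Between algebras satisfying the UCT, it therefore suffices that it induce an isomorphism on $K_*$. The ring $\Z G$ is Noetherian and has finite global dimension.

Call an object \emph{finite free} if it is a finite sum of copies of $c_0(G)$ and its suspension. As $KK^G_*(c_0(G),B)\cong K_*(B)$, morphisms out of a finite free object are the same as $\Z G$-linear maps on $K_*$.

Let $\mathcal{C}$ be the class of objects $E$ for which $\varinjlim KK^G_*(E,D_n)\to KK^G_*(E,D_\infty)$ is always bijective. It contains the finite free objects and is closed under retracts and exact triangles. We claim that it contains every $E$ that satisfies the UCT and has $K_*(E)$ finitely generated over $\Z G$. Choose a morphism $F\to E$ that is onto on $K_*$, with $F$ finite free. If $K_*(E)$ is projective, a splitting gives an idempotent on $F$ whose image is isomorphic to $E$. Otherwise the fibre of $F\to E$ has finitely generated $K$-theory of smaller projective dimension. The claim follows by induction, and Theorem \ref{thm:main} gives one implication.

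Conversely, let $\alpha$ be $KK^G$-semiprojective. Given $G$-algebras $B_k$, take
\[
D=\bigoplus_kC_0((0,1],B_k),\qquad J_n=\bigoplus_{k\leq n}C_0((0,1),B_k).
\]
Then $D_\infty=\bigoplus_kB_k$, and $D_n$ is homotopy equivalent to $\bigoplus_{k\leq n}B_k$. So $KK^G(A,-)$ commutes with countable direct sums, and hence with sequential homotopy colimits.

Enumerate the homogeneous elements of $K_*(A)$. Starting from $E_0=0$, construct compatible morphisms $E_n\to A$ as follows. Take the cone of a morphism from a finite free object onto the kernel of $K_*(E_n)\to K_*(A)$. Then add a finite free summand hitting the $n$-th element, and call the result $E_{n+1}$. Each $K_*(E_n)$ is finitely generated, and $\varinjlim K_*(E_n)=K_*(A)$. So $A$ is the homotopy colimit of the $E_n$. Its identity morphism factors through some $E_n$, and $K_*(A)$ is finitely generated.
\end{proof}

In particular, an aperiodic automorphism of a unital UCT-Kirchberg algebra is semiprojective exactly when the $K$-theory is finitely generated over $\Z[t,t^{-1}]$. The algebra itself need not be semiprojective.

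The second part of the next corollary answers Phillips' question. His theorem on $\cO_\infty$ does not extend to all compact groups, and for shift-absorbing actions it extends precisely to the Lie groups.

\begin{corollary}\label{cor:examples}
\leavevmode
\begin{enumerate}[(i)]
\item For an amenable outer action $\alpha$ of a countable group $G$ on a unital Kirchberg algebra, $\alpha\otimes\id_{\cO_2}$ is semiprojective if and only if $G$ is finitely generated.
\item An isometrically shift-absorbing quasi-free action of a compact group $G$ on $\cO_\infty$, such as $\gamma$, is equivariantly semiprojective if and only if $G$ is a Lie group.
\end{enumerate}
\end{corollary}

\begin{proof}
The action in (i) is zero in $KK^G$. The action in (ii) is $KK^G$-equivalent to $\C$, and $KK^G(\C,B)\cong K_0(B\rtimes G)$ is continuous in $B$. Now apply Theorem \ref{thm:main} and Lemma \ref{lem:modules}.
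\end{proof}

\section{An obstruction to semiprojective approximation}\label{sec:limits}

In this section the building blocks may be non-unital. We call a $G$-algebra equivariantly semiprojective if equivariant $^*$-homomorphisms out of it lift in every quotient system, as in \cite{PST15}. The obstruction combines deformation along a torus action (\cite{Rie93}) with Exel's trace invariant for almost commuting unitaries (\cite{Exe93}).

\begin{theorem}\label{thm:limits}
Let $G=\T^2\times L$ with $L$ compact. Suppose that $A^L$ has a tracial state and contains two unitaries that commute up to a scalar and are eigenvectors for the two coordinate characters of $\T^2$. Then $A$ is not an equivariant inductive limit of equivariantly semiprojective $G$-algebras.
\end{theorem}

\begin{proof}
Suppose otherwise, and let $\omega$ be the scalar commutator of the two unitaries. By averaging over $G$ and functional calculus, some building block $S$ contains an invariant projection $p$ mapping to $1_A$, and unitaries $u,v\in C=(pSp)^L$ that are eigenvectors for the coordinate characters and satisfy
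\[
\|\overline\omega\,uvu^*v^*-p\|<1/2.
\]
The algebra $C$ maps unitally to $A^L$, so it has a tracial state. For every tracial state $\tau$ on $C$, put
\[
I(\tau)=\tau\bigl(-i\log(\overline\omega\,uvu^*v^*)\bigr)\in(-1,1).
\]
This expression is constant along any smooth path of pairs of unitaries for which the principal logarithm is defined. Indeed, with $w=uvu^*v^*$, its derivative is $-i\tau(w'w^*)$, which vanishes by the trace property.

Let $\mathcal{H}$ be the $C^*$-algebra of the discrete Heisenberg group, generated by unitaries $U,V$ with central commutator $z=UVU^*V^*$. Let $\mathcal{H}_n$ be the quotient obtained by restricting the spectrum of $z$ to $\{e^{it}:|t|\leq1/n\}$. With $G$ acting on the first factor, the algebras $S\otimes\mathcal{H}_n$ form a quotient system with limit $S\otimes C(\T^2)$.

The action of $\T^2$ defines an equivariant $^*$-homomorphism $S\to S\otimes C(\T^2)$ sending $p$, $u$, $v$ to $p\otimes1$, $u\otimes U$, $v\otimes V$. Lift it to $S\otimes\mathcal{H}_n$ for large $n$, and evaluate at $t=1/n$. After conjugating by an invariant unitary close to $1$, we may assume that $p$ is sent to $p\otimes1$. By restriction we obtain a unital $^*$-homomorphism
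\[
\rho\colon C\to C\otimes R_t,\qquad\|\rho(u)-u\otimes U\|<\tfrac1{10},\quad\|\rho(v)-v\otimes V\|<\tfrac1{10},
\]
where $0<t<1/2$ and $R_t$ is the rotation algebra in which $z=e^{it}$.

Let $\tau_t$ be a tracial state on $R_t$. The commutator of $u\otimes U$ and $v\otimes V$ is $e^{it}uvu^*v^*\otimes1$. Joining this pair to $(\rho(u),\rho(v))$ by short paths, we find that
\[
I\bigl((\tau\otimes\tau_t)\circ\rho\bigr)=I(\tau)+t
\]
for every tracial state $\tau$ on $C$. Iterating this contradicts the boundedness of $I$.
\end{proof}

\begin{corollary}
The translation action of $\T^2$ on $C(\T^2)$ is not an inductive limit of equivariantly semiprojective actions. The same holds for some action of $\T^3$ on $\cO_2$.
\end{corollary}

\begin{proof}
For the first claim, take $L$ trivial. For the second, let $R$ be an irrational rotation algebra, and let $\T^2\times\T$ act on $R\otimes\cO_2\cong\cO_2$ by the two gauge actions. The fixed point algebra of $L=\T$ is $R\otimes M_{2^\infty}$, so Theorem \ref{thm:limits} applies.
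\end{proof}

When $L$ is trivial, the proof of Theorem \ref{thm:limits} does not use equivariance of the lift. So $C(\T^2)$ is not even an equivariant inductive limit of $\T^2$-algebras whose underlying $C^*$-algebras are semiprojective.

\end{document}
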